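\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp bound in the continuous postage stamp problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lev bounded the largest real number that is not a sum of elements of an open set $A\subseteq(0,1)$ in terms of the measure $\alpha$ of $A$. His bound is best possible for $\alpha\leqslant 1/10$ and for $\alpha\geqslant 1/2$, but in between it does not match his examples. We determine the best possible bound for every $\alpha$, by showing that these examples are extremal.
\end{abstract}

\section{Introduction and result}

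If $A$ is a nonempty open set of positive reals, then the set $S(A)$ of all nonempty finite sums of elements of $A$, repetitions allowed, is open and contains every sufficiently large real number. Hence there is a largest real number that does not belong to $S(A)$. We denote it by $G(A)$, and we write $\lambda$ for Lebesgue measure.

The \emph{continuous postage stamp problem} asks how large $G(A)$ can be when $A\subseteq(0,1)$ has given size. It is the analogue of the extremal Frobenius problem of Erd\H{o}s and Graham \cite{EG}, which was solved asymptotically by Dixmier \cite{Dix}. When size is measured by $\int_A dy/y$, the problem was raised by Lenstra and Pomerance \cite{LP} and solved by Bleichenbacher \cite{Ble}. For Lebesgue measure, Lev \cite{Lev} obtained the following estimate.

\begin{theorem}[Lev]\label{thm_Lev}
Let $A\subseteq(0,1)$ be an open set of measure $\alpha>0$. Then
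\[
G(A)\leqslant
\begin{cases}
(1-\alpha)\lfloor 1/\alpha\rfloor & \text{if } 0<\alpha\leqslant 1/10,\\
\big(1-\alpha+\alpha\{1/\alpha\}\big)\lfloor 1/\alpha\rfloor & \text{if } 1/10\leqslant\alpha\leqslant 1/2,\\
2(1-\alpha) & \text{if } 1/2\leqslant\alpha\leqslant 1.
\end{cases}
\]
\end{theorem}

The first and third bounds are attained. Lev gave three families of examples and reported that he could not improve on them for any $\alpha$. Whether they are extremal for $1/10<\alpha<1/2$ was left open. We prove that they are. Define
\begin{equation}\label{def_g}
g(\alpha)=
\begin{cases}
(1-\alpha)\lfloor 1/\alpha\rfloor & \text{if } 0<\alpha\leqslant \frac13,\\[4pt]
\dfrac{2k(k+1)}{(k-1)(k+2)}\,(1-\alpha) & \text{if } \frac{k-1}{2k}<\alpha\leqslant\frac{k}{2k+2}\ \text{ for an integer } k\geqslant3,\\[10pt]
2(1-\alpha) & \text{if } \frac12\leqslant\alpha\leqslant 1.
\end{cases}
\end{equation}
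The intervals in the second line form a partition of $(1/3,1/2)$.

\begin{theorem}\label{main_result}
Let $0<\alpha\leqslant1$. Every open set $A\subseteq(0,1)$ of measure $\alpha$ satisfies
\[
G(A)\leqslant g(\alpha),
\]
and equality holds for at least one such set.
\end{theorem}

\begin{remark}
The interval $(1-\alpha,1)$ is thus extremal for every $\alpha\leqslant1/3$, and for no $\alpha\in(1/3,1/2)$. On the latter range the optimal bound has infinitely many linear pieces.
\end{remark}

After a dilation, Theorem \ref{main_result} becomes a statement about sets that do not represent the number $1$. We call an open set $A$ of positive reals \emph{admissible} if $1\notin S(A)$.

\begin{theorem}\label{thm_measure}
Let $m\geqslant3$ be an integer, let $0<t\leqslant 1/(m-1)$, and let $A\subseteq(0,t)$ be admissible. Then
\begin{equation}\label{first}
\lambda(A)\leqslant\max\left(\frac1{m(m+1)},\ \frac{(m+1)t-1}{2m}\right)
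\end{equation}
and
\begin{equation}\label{second}
\lambda(A)\leqslant\max\left(\frac t{m+1},\ t-\frac1m\right).
\end{equation}
\end{theorem}

We pass to an extremal finite union of intervals and apply linear programming duality to the relations between its endpoints. This idea comes from the solution of the logarithmic problem \cite{Ble,LP}. We combine it with a quadratic weight function, and with the restrictions that the single point $\sup A$ places on the relations. The only outside results that we use are Farkas' lemma and the inequality $\lambda(E+I)\geqslant\lambda(E)+\lambda(I)$ for nonempty open sets $E,I\subseteq\mathbb{R}$.

\section{Proof of Theorem \ref{main_result}}

We first deduce the upper bound in Theorem \ref{main_result} from Theorem \ref{thm_measure}. The latter is then proved in three steps. The first replaces a counterexample by an extremal one. The second writes its measure as a weighted sum over relations between endpoints, and shows that one of these relations must have a very special shape. The third rules out each of the possible shapes. The sets attaining the bound are given in Section \ref{remarks}.

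\subsection{Reduction to Theorem \ref{thm_measure}}

Let $A\subseteq(0,1)$ be open, of measure $\alpha>0$, and put $G=G(A)$.

Suppose that $G\leqslant1$. The sets $A$ and $G-A$ are disjoint, so $\alpha\leqslant G/2+(1-G)$. Hence $G\leqslant2(1-\alpha)\leqslant g(\alpha)$.

Suppose that $G\geqslant2$, and put $m=\lfloor G\rfloor+1$. Applying \eqref{second} to $G^{-1}A$ with $t=1/G$ gives
\[
\alpha\leqslant\max\left(\frac1{m+1},\ 1-\frac Gm\right)\leqslant\frac1m\leqslant\frac13.
\]
If $\alpha\leqslant1/(m+1)$, then $g(\alpha)\geqslant\lfloor1/\alpha\rfloor-1\geqslant m>G$. Otherwise $\lfloor1/\alpha\rfloor=m$ and $G\leqslant m(1-\alpha)=g(\alpha)$.

Suppose finally that $1<G<2$. Put $s=1-1/G$, and let $m\geqslant3$ be the integer with $1/m<s\leqslant1/(m-1)$. Equivalently,
\[
\frac m{m-1}<G\leqslant\frac{m-1}{m-2}.
\]
The admissible set $G^{-1}A\subseteq(0,1-s)$ is disjoint from its reflection about $1/2$, so it fills at most half of $(s,1-s)$. Applying \eqref{first} to its part below $s$, we get
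\[
\alpha(1-s)\leqslant\frac12-s+\max\left(\frac1{m(m+1)},\ \frac{(m+1)s-1}{2m}\right),
\]
that is,
\begin{equation}\label{middle}
\alpha\leqslant\max\left(1-\frac{(m-1)(m+2)}{2m(m+1)}\,G,\ \frac{m-1}{2m}\right)<\frac m{2m+2}.
\end{equation}
If $\alpha\leqslant1/3$, then $g(\alpha)\geqslant2>G$. Otherwise $\alpha$ falls under the second line of \eqref{def_g} for some $k\leqslant m$. If $k<m$, then $g(\alpha)\geqslant k/(k-1)\geqslant(m-1)/(m-2)\geqslant G$. If $k=m$, then $\alpha>(m-1)/(2m)$, and \eqref{middle} gives $G\leqslant g(\alpha)$.

\subsection{Hypotheses}

We turn to Theorem \ref{thm_measure}. Fix $m\geqslant3$, and let $B(t)$ be the right-hand side of either \eqref{first} or \eqref{second}. In both cases $B$ is nondecreasing and $1$-Lipschitz. Assume that the corresponding inequality fails for some admissible set.

\begin{lemma}\label{extremal}
There is an admissible set
\[
A=\bigcup_{i=1}^J(a_i,b_i),\qquad 0<a_1<b_1<a_2<\dots<a_J<b_J=t\leqslant\frac1{m-1},
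\]
with the following properties.
\begin{enumerate}
\item[(i)] $\lambda(A)>B(t)$.
\item[(ii)] $A=S(A)\cap(0,t)$ and $t\notin S(A)$.
\item[(iii)] No admissible set obtained by slightly moving the points $a_i$ has larger measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping finitely many components of a counterexample, we obtain an admissible finite union of intervals $A^*\subseteq(0,1/(m-1))$ with $\varepsilon=\lambda(A^*)-B(\sup A^*)>0$. Let $\Sigma$ be the set of all nonempty sums of its right endpoints, repetitions allowed, that do not exceed $1/(m-1)$. This set is finite. Consider the sets
\[
A=\bigcup_{\sigma\in\Sigma}(y_\sigma,\sigma),\qquad y_\sigma\in[0,\sigma],
\]
that are admissible and satisfy $\lambda(A)-B(\sup A)\geqslant\varepsilon$, where $\sup\varnothing=0$. This family contains $A^*$.

The corresponding set of parameters $(y_\sigma)$ is compact. Indeed, the condition $1\in S(A)$ is open, $\lambda(A)$ is continuous, and $\sup A$ is lower semicontinuous. Choose a set $A$ of maximal measure in the family, and put $t=\sup A$.

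We may assume that no two components of $A$ share an endpoint. For if adding the shared endpoints created a representation of $1$, it would have at least two summands. We could then move the summands slightly, keeping their sum, so that all of them lie in $A$. Moreover $\inf A>0$, since $A$ contains no number $1/n$. Thus $A$ has the stated form, and (i) and (iii) hold.

Let $t'$ be the least number in $[t,\infty)\setminus S(A)$. We have $t'\leqslant1/(m-1)$, because $1/(m-1)\notin S(A)$. The set $A'=S(A)\cap(0,t')$ is an admissible finite union of intervals with right endpoints in $\Sigma$, and it contains $A\cup[t,t')$. As $B$ is $1$-Lipschitz, $A'$ belongs to our family. Hence $\lambda(A')=\lambda(A)$ and $t'=t$. The open set $A'$ then lies in the interior of $\overline A$, which is $A$. This proves (ii).
\end{proof}

From now on, $A$ and $t$ are those of Lemma \ref{extremal}, and we seek a contradiction. We write
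\[
S=S(A),\qquad b_0=0,\qquad \delta=mt-1.
\]
The number $t$ lies in the closure of $S$, so it avoids every open interval that $S$ avoids.

\subsection{Relations between the left endpoints}

A \emph{relation} is a vector $h=(h_1,\dots,h_J)$ of nonnegative integers such that $\sum_ih_ia_i=1$. Its \emph{parts} are the indices $i$, each listed $h_i$ times, and its \emph{length} is
\[
L(h)=\sum_ih_i(b_i-a_i)=\sum_ih_ib_i-1.
\]
There are finitely many relations. Since $a_i<t$, each has more than $1/t$ parts, and hence at least $m$ parts. We write $e_i$ for the $i$-th unit vector.

\subsubsection{Decomposition of the measure of $A$}

\begin{lemma}\label{duality}
There are numbers $\mu_h\geqslant0$, indexed by the relations, such that $\sum_h\mu_hh_i=1$ for every $i$. In particular,
\[
\lambda(A)=\sum_h\mu_hL(h).
\]
Hence, if $\psi_1,\dots,\psi_J$ satisfy $L(h)\leqslant\sum_ih_i\psi_i$ for every relation $h$, then $\lambda(A)\leqslant\sum_i\psi_i$.
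\end{lemma}

\begin{proof}
Write $\mathbf a=(a_i)$ and $\mathbf b=(b_i)$. Admissibility means that every vector $h$ of nonnegative integers satisfies $h\cdot\mathbf a\geqslant1$ or $h\cdot\mathbf b\leqslant1$.

Suppose that $(1,\dots,1)$ is not in the cone generated by the relations. By Farkas' lemma there is $\mathbf v\in\mathbb{R}^J$ with $\sum_iv_i<0$ and $h\cdot\mathbf v\geqslant0$ for every relation $h$. Replace $\mathbf a$ by $\mathbf a'=\mathbf a+\varepsilon\mathbf v$, with $\varepsilon>0$ small. Every relation satisfies $h\cdot\mathbf a'\geqslant1$. The values $h\cdot\mathbf a$ that exceed $1$ have a least element $\gamma>1$. For small $\varepsilon$ we have $a_i'\geqslant a_i/\gamma$ for all $i$, so these vectors $h$ also satisfy $h\cdot\mathbf a'\geqslant1$. The new set is therefore admissible and has larger measure, which contradicts Lemma \ref{extremal}(iii). The other two assertions follow by exchanging sums.
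\end{proof}

\subsubsection{Gaps created by a relation}

\begin{lemma}\label{gaps}
Let $h$ be a relation of length $L$. Choose some but not all of its parts, and let $\xi$ and $\eta$ be the sums of their left and right endpoints respectively. Then
\begin{enumerate}
\item[(i)] the nonempty interval $(\eta-L,\xi)$ is disjoint from $S\cup\{0\}$;
\item[(ii)] either $\eta\leqslant t$ or $\eta\geqslant t+L$.
\end{enumerate}
Moreover, every part $i$ of $h$ satisfies
\begin{equation}\label{window}
L\leqslant b_i-b_{i-1}.
\end{equation}
\end{lemma}

\begin{proof}
The intervals of the remaining parts add up to $(1-\xi,1+L-\eta)\subseteq S$. Since $1\notin S$, this gives (i).

It follows that $t\notin(\eta-L,\xi)$. Also $t\neq\xi$, because $S$ contains $(a_J,t)$. Finally $t\notin(\xi,\eta)$, because this interval lies in $S$ and $t$ does not. Thus $t\notin(\eta-L,\eta)$, which is (ii).

For \eqref{window}, apply (i) to the single part $i$. The point $b_{i-1}$ is less than $a_i$ and lies in the closure of $S\cup\{0\}$, so $b_{i-1}\leqslant b_i-L$.
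\end{proof}

If $t\leqslant1/m$, every relation has at least $m+1$ parts. By \eqref{window}, Lemma \ref{duality} then applies with $\psi_i=(b_i-b_{i-1})/(m+1)$ and gives $\lambda(A)\leqslant t/(m+1)\leqslant B(t)$. This is impossible, so $\delta>0$.

\subsubsection{A bound in terms of the longest relation}

For $x,y\geqslant0$, put
\[
\Phi_x(y)=\frac{y(y+x)}{2(1+x)}.
\]
This function is increasing in $y$, and also in $x$ when $0<y<1$. If $h$ is a relation of length $L$ with $n$ parts, then
\begin{equation}\label{identity}
\sum_ih_i\big(\Phi_x(b_i)-\Phi_x(b_i-L)\big)=\frac L{1+x}\left(1+L+\frac{n(x-L)}2\right)=L+\frac{(n-2)L(x-L)}{2(1+x)}.
\end{equation}

\begin{lemma}\label{quadratic}
If every relation has length at most $x$, then $\lambda(A)\leqslant\Phi_x(t)$.
\end{lemma}

\begin{proof}
By \eqref{identity} and \eqref{window}, Lemma \ref{duality} applies with $\psi_i=\Phi_x(b_i)-\Phi_x(b_{i-1})$.
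\end{proof}

\subsubsection{Structure of long relations}

Suppose that two parts $i,j$ of a relation $h$, possibly with the same index, satisfy $b_i+b_j\leqslant t$. By Lemma \ref{extremal}(ii), the interval $(a_i+a_j,b_i+b_j)$ lies in a component $(a_k,b_k)$ of $A$. Lemma \ref{gaps}(i) forces $a_k=a_i+a_j$. Thus $h-e_i-e_j+e_k$ is a relation with one part fewer and with length at least $L(h)$. We call this operation \emph{merging}, and we call a relation \emph{reduced} if no merging is possible. Repeated merging turns any relation into a reduced one that is at least as long.

\begin{lemma}\label{structure}
A reduced relation $h$ of length $L$ satisfies at least one of the following conditions.
\begin{enumerate}
\item[(a)] $t+L\leqslant2/(m+1)$.
\item[(b)] $h=(m+1)e_i$ for some $i$, and $t+L\leqslant2b_i=2(1+L)/(m+1)$.
\item[(c)] $h$ has exactly $m$ parts and $L\leqslant\delta$. Moreover $L\leqslant\delta/2$ unless $h=me_i$ for some $i$.
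\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_1\leqslant\dots\leqslant\beta_n$ be the right endpoints of the parts, so that $\sum_j\beta_j=1+L$. By \eqref{window}, each $\beta_j$ is at least $L$, and distinct values differ by at least $L$.

If $n=m$, then $1+L\leqslant mt$. If in addition the $\beta_j$ are not all equal, then $1+L\leqslant mt-L$. This is (c).

Now let $n\geqslant m+1\geqslant4$. Since $h$ is reduced, Lemma \ref{gaps}(ii) gives
\[
t+L\leqslant\beta_1+\beta_2.
\]
Suppose that all the $\beta_j$ are equal. For $n=m+1$ we obtain (b). For $n\geqslant m+2$ we have $n\beta_1=1+L\leqslant1+\beta_1$, so $\beta_1\leqslant1/(m+1)$ and (a) holds.

Suppose that they are not all equal. If $\beta_1=\beta_2$, then $\beta_n\geqslant\beta_1+L$. If $\beta_1<\beta_2$, then each of $\beta_3,\dots,\beta_n$ is at least $(\beta_1+\beta_2)/2+L/2$, and there are at least two of them. In both cases
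\[
1+L=\sum_j\beta_j\geqslant\frac n2(\beta_1+\beta_2)+L.
\]
Hence $\beta_1+\beta_2\leqslant2/n$, and (a) holds.
\end{proof}

\subsection{The first inequality}

Here $B$ is the right-hand side of \eqref{first}. Put
\[
c=\frac1{m(m+1)},\qquad x=\max\left(\frac2{m+1}-t,\ \delta\right),\qquad t_0=\frac{m+3}{(m+1)^2}.
\]
The two expressions defining $x$ agree at $t=t_0$, so $x\geqslant(m-1)/(m+1)^2$. If $t\leqslant t_0$, then
\[
\Phi_x(t)=\frac t{m+3-(m+1)t}\leqslant\frac{t_0}{m+3-(m+1)t_0}=c.
\]
If $t\geqslant t_0$, then $\Phi_x(t)=((m+1)t-1)/(2m)$. In both cases $\Phi_x(t)\leqslant B(t)$.

By Lemma \ref{quadratic} there is therefore a reduced relation $h$ of length $L>x$. It must be of type (b) in Lemma \ref{structure}. Let $I=(a,b)$ be the component of $A$ that occurs in it, and set
\[
\ell=b-a,\qquad w=b-L,\qquad u=t-b.
\]
Then
\[
a=\frac1{m+1},\qquad \ell=aL,\qquad w=1-mb=a(1-mL),\qquad c=\ell+\frac wm.
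\]
By Lemma \ref{gaps}(i), $S$ avoids $(w,a)$. Condition (b) says that $u\leqslant w$. Moreover, $L>\delta$ gives $t<(1+L)/m$, and we have $L>(m-1)/(m+1)^2\geqslant1/(m^2-1)$. Hence
\begin{equation}\label{u_small}
u<\frac{1+L}m-\frac{1+L}{m+1}=\frac{a(1+L)}m<m\ell.
\end{equation}

\subsubsection{The case where $A$ has no element below $w$}

Now $I$ is the first component of $A$. Put $\psi_1=\ell$, and $\psi_i=(b_i-b_{i-1})/m$ for $i\geqslant2$. We have $L(h)=(m+1)\psi_1$.

Any other relation $h'$ has a part $i\geqslant2$, so $L(h')\leqslant u$ by \eqref{window}. By \eqref{window} and \eqref{u_small}, each of its parts $j$ satisfies $\psi_j\geqslant L(h')/m$, and there are at least $m$ parts. Lemma \ref{duality} now gives
\[
\lambda(A)\leqslant\ell+\frac um\leqslant\ell+\frac wm=c,
\]
a contradiction.

\subsubsection{The case where $A$ has an element below $w$}

Let $A_0=A\cap(0,w)$, $p=\inf A_0$ and $q=\sup A_0$. Since $mL>m(m-1)/(m+1)^2\geqslant3/8$, we have $w<5a/8$.

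The multiples of any $y\in A_0$ avoid $(w,a)$, so $y\geqslant a-w>3a/8$. Then $2y>w$, and hence $2y\geqslant a$. Thus
\[
\frac a2\leqslant p<q\leqslant w<\frac{5a}8.
\]
In particular $w>a/2$, that is, $L<1/(2m)$. Together with $L>(m-1)/(m+1)^2$, this forces $m\in\{3,4\}$.

For $y\in A_0$, no sum of $y$, of $m-1$ elements of $I$ and of one further element of $A$ equals $1$. Therefore $A$ avoids $(b+w-y,2a-y)$. These intervals have length $(m-1)aL>a/4>q-p$, so their union is $(b+w-q,2a-p)$. Adding the contributions of $A_0$, of $I$ and of $A\cap(b,t)$, we obtain
\begin{align*}
\lambda(A)&\leqslant(q-p)+\ell+(w-q)+\max(0,\ t-2a+p)\\
&\leqslant c+\left(1-\frac1m\right)w+\max\left(-\frac a2,\ t-2a\right).
\end{align*}
If $t\leqslant3a/2$, this is less than $c$, because $(1-1/m)w<15a/32$.

If $t>3a/2$, then the inequality $t<(1+L)/m<(2m+1)/(2m^2)$ excludes $m=4$. So $m=3$ and $t<7/18$, and
\[
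\lambda(A)\leqslant\frac1{12}+\frac5{48}+t-\frac12=t-\frac5{16}<\frac{4t-1}6.
\]
Both outcomes contradict $\lambda(A)>B(t)$. This proves \eqref{first} for every $m\geqslant3$.

\subsection{The second inequality for $m\geqslant4$}

From here on, $B$ is the right-hand side of \eqref{second}. Observe that
\begin{equation}\label{criterion}
\Phi_x(t)\leqslant\frac t{m+1}\quad\Longleftrightarrow\quad(m+1)t+(m-1)x\leqslant2.
\end{equation}
Let $m\geqslant4$. Let $L$ be the greatest length of a relation, and let $h$ be a reduced relation of that length. By Lemma \ref{quadratic} we have $\Phi_L(t)>B(t)$, and so
\begin{equation}\label{long}
(m+1)t+(m-1)L>2.
\end{equation}
This excludes (a) and (b) in Lemma \ref{structure}.

We next check that $\Phi_{\delta/2}(t)\leqslant B(t)$. Put $t_1=(m+1)/m^2$, the point where the two expressions defining $B$ agree. For $t\leqslant t_1$ the claim follows from \eqref{criterion}, since
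\[
(m+1)t+(m-1)\frac\delta2\leqslant\frac32+\frac3{2m}+\frac1{m^2}<2.
\]
Next, the inequality $\Phi_{(mt-1)/2}(t)\leqslant t-1/m$ is equivalent to $(m^2-2m)t^2+mt\geqslant2$. It holds at $t_1$ by the previous case, and hence for all $t\geqslant t_1$.

Consequently $L>\delta/2$, and Lemma \ref{structure} gives $h=me_i$. Write $I=(a,b)$ for the corresponding component. Then
\[
a=\frac1m,\qquad b=\frac{1+L}m,
\]
and $S$ avoids $(w,a)$, where
\[
w=b-L=1-(m-1)b=\frac{1-(m-1)L}m.
\]
As $\lambda(A)>t-1/m$, the set $A$ has an element in $(0,w)$. Let $y\in S$ be its largest multiple not exceeding $w$. The next multiple is at least $a$, so $y\geqslant a/2$.

Adding $m-2$ elements of $I$ to $y$, we see that $S$ avoids $(b+w-y,2a-y)$. Hence $t$ avoids this interval too. If $t\geqslant2a-y\geqslant2a-w$, then $\delta\geqslant(m-1)L$, which contradicts $L>\delta/2$. Therefore $t\leqslant b+w-a/2$, that is,
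\[
\delta+(m-2)L\leqslant\frac12.
\]
Using $(m+1)/m\leqslant(m-1)/(m-2)$, we deduce
\[
(m+1)t+(m-1)L=1+\frac1m+\frac{m+1}m\,\delta+(m-1)L\leqslant1+\frac1m+\frac{m-1}{2(m-2)}\leqslant2.
\]
This contradicts \eqref{long}.

\subsection{The second inequality for $m=3$}

We now have $1/3<t\leqslant1/2$, $\delta=3t-1$ and $B(t)=\max(t/4,\ t-1/3)$. Put
\[
r=1-2t,\qquad x=\max\left(r,\ \frac{5t}2-1\right).
\]
For $t\leqslant4/9$ we have $x=r$ and $\Phi_x(t)=t/4$. For $t\geqslant4/9$ we have $x=5t/2-1$ and $\Phi_x(t)=(7t-2)/10\leqslant t-1/3$. In both cases
\begin{equation}\label{x_three}
\Phi_x(t)\leqslant B(t),\qquad x\geqslant\frac19,\qquad x\geqslant\frac\delta3.
\end{equation}
Call a relation \emph{long} if its length exceeds $x$. By Lemma \ref{quadratic}, a long relation exists.

\subsubsection{Long relations have three parts}

Suppose that some long relation has at least four parts. By merging, we may assume that it has exactly four parts, or that it is reduced and has at least five. Let $L$ be its length. In the second case Lemma \ref{structure} gives $L\leqslant1/2-t\leqslant r$, which is impossible.

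In the first case, let $\beta_1\leqslant\dots\leqslant\beta_4$ be the right endpoints of the parts. There are three possibilities.
\begin{itemize}
\item If $\beta_1+\beta_4$ and $\beta_2+\beta_3$ both exceed $t$, then Lemma \ref{gaps}(ii) gives $1+L\geqslant2(t+L)$. So $L\leqslant r$.
\item If $\beta_2+\beta_3\leqslant t$, then $\beta_1\leqslant t/2$. So $1+L\leqslant5t/2$.
\item If $\beta_1+\beta_4\leqslant t$, then $1+L\leqslant\beta_1+3(t-\beta_1)\leqslant3t-2L$. So $L\leqslant\delta/3$.
\end{itemize}
Each of them contradicts $L>x$.

\subsubsection{Some long relation has three equal parts}

If $i$ is a part of a long relation of length $L$, then $b_i\geqslant1+L-2t$. Together with \eqref{window}, this gives
\[
[b_i-L,b_i]\subseteq[r,t]\cap[b_{i-1},b_i].
\]
Since $t-r=\delta$ and $L>\delta/3$, at most two indices occur in all the long relations together. A relation $2e_i+e_j$ with $i<j$ has $1+L\leqslant2(t-L)+t$, so it is not long.

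Suppose that no long relation has three equal parts. Then there is exactly one long relation, $h^*=e_i+2e_j$ with $i<j$. Let $L$ be its length, and put
\[
\mu=\mu_{h^*},\qquad \kappa=\frac{L(L-x)}{2(1+x)},\qquad \psi_k=\Phi_x(b_k)-\Phi_x(b_{k-1}).
\]
Since $h^*_j=2$, we have $\mu\leqslant1/2$. By \eqref{identity} and \eqref{window},
\[
L(h^*)\leqslant\sum_kh^*_k\psi_k+\kappa.
\]
On the other hand, $b_i-L\geqslant b_{i-1}\geqslant0$ gives
\[
\Phi_x(b_i-x)-\Phi_x(b_{i-1})\geqslant\Phi_x(b_i-x)-\Phi_x(b_i-L)=\frac{(L-x)(2b_i-L)}{2(1+x)}\geqslant\kappa.
\]
Every relation $h\neq h^*$ has length at most $x$, so \eqref{identity} and \eqref{window} yield
\[
L(h)\leqslant\sum_kh_k\psi_k-h_i\kappa.
\]
Finally $\sum_{h\neq h^*}\mu_hh_i=1-\mu$. Lemma \ref{duality} therefore gives
\[
\lambda(A)\leqslant\Phi_x(t)+\mu\kappa-(1-\mu)\kappa\leqslant\Phi_x(t)\leqslant B(t),
\]
a contradiction.

\subsubsection{Conclusion}

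We now know that $A$ has a component $I=(1/3,b)$ with $b=(1+L)/3$ and $x<L\leqslant\delta$. In particular $r<\delta$, which means that $r<1/5$. Put
\[
w=1-2b=\frac13-\frac{2L}3,\qquad v=\frac23-t=\frac16+\frac r2.
\]
The set $S$ avoids $(w,1/3)$. Since $L>r$, we have
\begin{equation}\label{min_vw}
\min(v,w)\leqslant\min\left(\frac16+\frac r2,\ \frac13-\frac{2r}3\right)\leqslant\frac5{21}<\frac14.
\end{equation}

\medskip\noindent\textbf{Case 1: $v<w$ and the set $E=A\cap(v,w)$ is nonempty.}
The set $E+I$ lies in $S\cap(1-t,1-b)$ and has measure at least $\lambda(E)+L/3$. Its reflection $1-(E+I)$ lies in $(b,t)$ and is disjoint from $A$. Hence
\[
\lambda(A)\leqslant\lambda\big(A\cap(0,v)\big)+t-\frac13-\frac L3.
\]
By \eqref{min_vw} we have $v<1/4$, so we may apply \eqref{first} with $m=5$ to $A\cap(0,v)$. Using \eqref{x_three}, we get
\[
\lambda\big(A\cap(0,v)\big)\leqslant\max\left(\frac1{30},\ \frac{3r}{10}\right)\leqslant\frac{3x}{10}<\frac L3.
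\]
Thus $\lambda(A)<t-1/3$, a contradiction.

\medskip\noindent\textbf{Case 2: $S$ avoids $(z,1/3)$, where $z=\min(v,w)$.}
This covers all the remaining possibilities. Since $A$ is open and $t\in\overline A$, no two elements of $A$ add up to $1-t$. The reflection $y\mapsto1-t-y$ maps $(r,v)$ onto $(1/3,t)$, so
\[
\lambda(A)\leqslant\lambda\big(A\cap(0,r)\big)+t-\frac13.
\]
To reach a contradiction, it is therefore enough to show that
\begin{equation}\label{last}
\lambda\big(A\cap(0,r)\big)\leqslant B(t)-\left(t-\frac13\right)=\frac38\max\left(0,\ r-\frac19\right).
\end{equation}

Let $y\in A\cap(0,r)$. Its multiples avoid $(z,1/3)$, so $y\geqslant1/3-z>1/12$ by \eqref{min_vw}. Then $3y>z$, and hence $y\geqslant1/9$. Moreover, either $2y\leqslant z$ or $2y\geqslant1/3$. Thus
\[
\frac19\leqslant y\leqslant\frac z2\qquad\text{or}\qquad\frac16\leqslant y<r.
\]
If $r\leqslant1/6$, the second range is empty. The first has length at most $\max(0,\ v/2-1/9)=\frac14\max(0,\ r-1/9)$.

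If $r>1/6$, then $z\leqslant w<2/9$, so the first range is empty. The second has length $r-1/6$, which is at most $\frac38(r-1/9)$ because $r<1/5$.

This proves \eqref{last}. The proof of Theorem \ref{thm_measure}, and hence of the upper bound in Theorem \ref{main_result}, is complete.

\section{Remarks}\label{remarks}

It remains to see that $g(\alpha)$ is attained. The following sets are Lev's examples \cite{Lev}. By the upper bound, it is enough to check in each case that $\lambda(A)=\alpha$ and $g(\alpha)\notin S(A)$.

For $\alpha\leqslant1/3$, take $A=(1-\alpha,1)$ and $k=\lfloor1/\alpha\rfloor$. Sums of at most $k-1$ elements are less than $k-1\leqslant k(1-\alpha)$. Sums of at least $k$ elements are greater than $k(1-\alpha)$.

For $\alpha\geqslant1/2$, take $A=(1-\alpha,1)\setminus\{2(1-\alpha)\}$. Sums of at least two elements exceed $2(1-\alpha)$.

For the middle range, consider the semigroups
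\[
T_k=\bigcup_{j\geqslant1}\left(\frac j{k+1},\frac jk\right).
\]
They do not contain $1$. Up to a finite set, $T_k\cap(0,1)$ and its reflection about $1/2$ partition $(0,1)$. Let $\frac{k-1}{2k}<\alpha\leqslant\frac k{2k+2}$ with $k\geqslant3$, and put $G=g(\alpha)$ and $s=1-1/G$. Then
\[
\frac1k\leqslant s<\frac{k+3}{(k+1)^2}<\frac2{k+1}.
\]
The set $A=(G\cdot T_k)\cap(0,1)$ does not represent $G$, and
\[
\lambda(A)=G\left(\frac1{k(k+1)}+\frac12-s\right)=1-\frac{(k-1)(k+2)}{2k(k+1)}\,G=\alpha.
\]
This completes the proof of Theorem \ref{main_result}.

The same semigroups explain why $m=3$ needed a separate treatment. The set $T_{2j+1}\cap(0,t)$ with $t=j/(2j+1)$ has measure exactly $t/4$. So \eqref{second} is an equality at $t=2/5$, $3/7$ and $4/9$, for sets with two, three and four components respectively. At $t=4/9$ it is also an equality for the single interval $(1/3,4/9)$.

Finally, Theorem \ref{main_result} gives the largest possible value of $G(A)$ for each measure. The largest measure of a set that fails to represent one prescribed number is a finer quantity, and it is not monotone in that number. Theorem \ref{thm_measure} bounds it, and we do not claim that these bounds are attained for every $t$.

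\end{document}
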